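\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bor}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\let\al\alpha \let\bt\beta \let\la\lambda \let\La\Lambda
\let\om\omega \let\Om\Omega \let\ka\kappa \let\eps\varepsilon
\let\phi\varphi \let\Si\Sigma \let\ze\zeta
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Dynamical Equations and Hypergeometric Solutions]
{Dynamical Difference Equations and Their Hypergeometric Solutions
for Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

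\begin{document}

\begin{abstract}
Tarasov and Varchenko conjectured that the hypergeometric solutions of the
trigonometric KZ equations satisfy their dynamical difference equations.
This was known for $sl_N$. We prove it for every simple Lie algebra.
More generally, we construct dynamical equations for any symmetrizable
Kac--Moody algebra, and show that they are compatible with the KZ equations
and are satisfied by the hypergeometric integrals.
\end{abstract}

\maketitle

\section{Introduction}

Besides the variables $z_1,\dots,z_n$, the trigonometric KZ equations of a
simple Lie algebra $\g$ involve an element $\la$ of the Cartan subalgebra.
Using Cherednik's affine R-matrices \cite{Ch}, Tarasov and Varchenko \cite{TV}
supplemented them with difference equations in $\la$, called the dynamical
equations. They proved that the two systems are compatible unless $\g$ is of type
$E_8,F_4,G_2$, and made two conjectures. The first says that compatibility holds for
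all simple $\g$. The second says that the hypergeometric solutions of the KZ
equations \cite{SV, EFK} satisfy the dynamical equations.

Etingof and Varchenko \cite{EV} proved the first conjecture. Markov and Varchenko
\cite{MV} proved the second for $sl_N$, by a computation in PBW bases. To our
knowledge it has remained open for the other types. Its rational degeneration, in which
the dynamical equations become differential, is proved in \cite{FMTV}.

In this paper we prove the second conjecture for all simple Lie algebras, and we extend
both statements to all symmetrizable Kac--Moody algebras. In fact the scalar products
of simple roots may be any complex numbers. The highest weight modules, the step
$\ka\ne0$ and the twisted cycle of integration are arbitrary.

In this generality imaginary roots contribute, so the Weyl group no longer produces
the dynamical operators. We define them as products over the walls of a periodic
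hyperplane arrangement. This form of the definition is due to Okounkov and Smirnov
\cite{OS}, who used it for the quantum difference equations of Nakajima varieties; see
\cite{AO} for integral solutions in that setting. Zhu \cite{Z} extended their
construction, and its compatibility with the qKZ equations, to quantum loop groups of
shuffle type. These are $q$-analogues of our compatibility theorem, and we do not use them.

Our method is to attach a weight function to every chamber of the arrangement. A
translation of the chamber has the same effect on the integral as a shift of $\la$.
To cross a wall we add an auxiliary point $z_0$ carrying the Verma module of highest
weight zero, and let $z_0\to0$ in the KZ equation. This shows that the integrals
satisfy the dynamical equations. Compatibility is then a consequence.

In Section 2 we construct the weight functions and prove the KZ equations for them.

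In Section 3 we define the dynamical equations and prove the two main results,
Theorems \ref{comp} and \ref{hyp}.

In Section 4 we compute the determinant of a matrix of hypergeometric integrals as a
product of gamma functions. The formula of \cite{TV} for simple $\g$ contains an unknown
periodic function of $\la$. For our cycles this factor is independent of $\la$; we do
not evaluate it.

\section{Weight Functions}

\subsection{Preliminaries}
Let $\h$ be a finite dimensional complex vector space with a nondegenerate symmetric
bilinear form, which identifies $\h$ with $\h^*$. Let $\al_1,\dots,\al_r\in\h$ be
linearly independent. Consider the Lie algebra generated by $\h$ and $e_k,f_k$,
$k=1,\dots,r$, with relations
\[
[\h,\h]=0,\quad [h,e_k]=(\al_k,h)e_k,\quad [h,f_k]=-(\al_k,h)f_k,\quad
[e_k,f_l]=\delta_{kl}\al_k .
\]
Let $\g$ be its quotient by the largest ideal meeting $\h$ trivially. All simple
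finite dimensional Lie algebras and all symmetrizable Kac--Moody algebras arise in this way.

We use the following facts from \cite[Chapters 1, 2, 9]{K}. We have
$\g=\n_-\oplus\h\oplus\n_+$ with finite dimensional root spaces $\g_\al$,
$\al\in\Si=\Si_+\sqcup-\Si_+$. The form extends to a nondegenerate invariant symmetric
form on $\g$, and $[e,f]=(e,f)\al$ for $e\in\g_\al$, $f\in\g_{-\al}$. The Verma module
$M_\La$ is irreducible for $\La$ outside a countable union of hyperplanes. Given a weight $\nu$,
every module in category $\mathcal O$ has a finite filtration in which each quotient
is irreducible or has no weights $\ge\nu$.

Here $\mu\ge\nu$ means $\mu-\nu\in Q^+=\oplus_k\Z_{\ge0}\al_k$. Put
$Q=\oplus_k\Z\al_k$, $\g_0=\h$, $\bor_\pm=\h\oplus\n_\pm$. For $\al\in\Si\cup\{0\}$ let
$\Om_\al\in\g_\al\otimes\g_{-\al}$ be the canonical element of the form. Choose
$\om_k^\vee\in\h$ with $(\om_k^\vee,\al_l)=\delta_{kl}$, and put
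$P^\vee=\oplus_k\Z\om_k^\vee$, $\h_\R=\oplus_k\R\om_k^\vee$.

\subsection{The Trigonometric KZ Equations and Walls}
Let $V_1,\dots,V_n$ be highest weight modules with highest weights $\La_i$ and
generating vectors $v_i$. Fix $\eta\in Q^+$ and set
\[
V=V_1\otimes\dots\otimes V_n,\qquad \nu=\La_1+\dots+\La_n-\eta .
\]
We work in the weight subspace $V[\nu]$. The numbers $z_1,\dots,z_n$ are distinct and nonzero,
and their logarithms are chosen. For $x\in\h$ write $z^x=\prod_iz_i^{x^{(i)}}$.

A \emph{wall} is a hyperplane $(\gamma,x)+l=0$ in $\h_\R$ with $0<\gamma\le\eta$ and
$l\in\Z$. The walls form a locally finite $P^\vee$-invariant arrangement. A point is
\emph{regular} if it lies on no wall. Fix a regular point $o$ with all $(\al_k,o)$
positive and small.

For $s\in\R$ set
\[
c_s(\ze)=\frac{\ze^{\lceil s\rceil}}{\ze-1}\quad(s\notin\Z),\qquad
c_s(\ze)=\frac{\ze^s(\ze+1)}{2(\ze-1)}\quad(s\in\Z).
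\]
Then
\begin{equation}\label{c}
c_{s+1}(\ze)=\ze\,c_s(\ze),\qquad c_{-s}(1/\ze)=-c_s(\ze).
\end{equation}
For a regular point $x$ and $\la\in\h$ define
\[
r_x(\ze)=\sum_{\al\in\Si\cup\{0\}}c_{(\al,x)}(\ze)\,\Om_\al,\qquad
H_i^x=\la^{(i)}+\sum_{j\ne i}r_x(z_i/z_j)^{(i,j)} .
\]
Only the terms with $-\eta\le\al\le\eta$ act nontrivially on $V[\nu]$. Thus $r_o$ acts
as the usual trigonometric R-matrix, and the trigonometric KZ equations are
\[
\nabla_i(\la)\,u=0,\qquad \nabla_i(\la)=\ka z_i\frac{\partial}{\partial z_i}-H_i^o,
\qquad i=1,\dots,n .
\]

Limits at $0$ and $\infty$ are always taken along the positive axis.

\begin{lemma}\label{pf}
Let $s\in\R$, and let $Y(\ze)$ be a rational function with at most simple poles in
$\C^*$. Assume that $\ze^{-s}Y(\ze)$ has finite limits at $0$ and $\infty$ whose sum is
zero. Then
\[
Y(\ze)=\sum_{p\in\C^*}c_s(\ze/p)\,\Res_{p}\bigl(Y\,d\ze/\ze\bigr).
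\]
\end{lemma}
\begin{proof}
The functions $c_s(\ze/p)$ satisfy the same assumption. So the difference of the two
sides is a Laurent polynomial satisfying it. Finiteness of the limits makes it a multiple
of $\ze^s$, and the condition on their sum makes it zero.
\end{proof}

\subsection{Main Construction}
Write $\eta=\al(1)+\dots+\al(m)$, where each $\al(a)$ is a simple root, and put $F_a=f_k$
if $\al(a)=\al_k$. For a set or sequence $S$ of indices let
$\al(S)=\sum_{a\in S}\al(a)$. Introduce variables $t_1,\dots,t_m$, and extend scalars to
the commutative algebra $A=\C[\eps_1,\dots,\eps_m]/(\eps_1^2,\dots,\eps_m^2)$.
For a regular point $x$ define an element of $U\n_-\otimes A$ by
\begin{equation}\label{w}
w_x(\ze)=\sum_{p\ge0}\ \sum_{a_1,\dots,a_p}\eps_{a_1}\cdots\eps_{a_p}\,
F_{a_1}\cdots F_{a_p}\prod_{q=1}^p
c_{(\al(a_1,\dots,a_q),x)}\bigl(t_{a_q}/t_{a_{q+1}}\bigr).
\end{equation}
The indices $a_1,\dots,a_p$ are distinct, and $t_{a_{p+1}}$ stands for $\ze$. Let
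$w_{x,S}$ be the coefficient of $\prod_{a\in S}\eps_a$. It has weight $-\al(S)$.

In this subsection we write $w=w_x$. Let $c(\ze)$ be the operator which multiplies an
element of weight $\mu\in Q$ by $c_{(\mu,x)}(\ze)$. In an expression such as
$\eps_aw(t_a)$ we multiply by $\eps_a$ first and substitute afterwards.

\begin{lemma}\label{RH}
\begin{enumerate}
\item[(i)] The function $w(\ze)\bigl(1+\eps_at_aF_a/(\ze-t_a)\bigr)$ is regular at $\ze=t_a$.
\item[(ii)] $\ze^{-x}w(\ze)\ze^{x}$ tends to $1$ at $0$ and at $\infty$.
\item[(iii)] $\Delta w(\ze)=w(\ze)\otimes w(\ze)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Separating the last index in \eqref{w} and using \eqref{c}, we get
\begin{equation}\label{rec}
w(\ze)=1-\sum_a c(\ze/t_a)\bigl(\eps_aw(t_a)F_a\bigr).
\end{equation}
So the polar part of $w$ at $t_a$ is $-t_a\eps_aw(t_a)F_a/(\ze-t_a)$, which gives (i).
Part (ii) follows from \eqref{rec}, since $(\al(S),x)\notin\Z$ for $S\neq\emptyset$.

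As $\eps_a^2=0$, both $\Delta w$ and $w\otimes w$ satisfy (i) with $\Delta F_a$ in place
of $F_a$. Both satisfy (ii), and both equal $1$ modulo the $\eps_a$. Hence
$(\Delta w)(w\otimes w)^{-1}-1$ has no poles in $\C^*$, and it vanishes by
Lemma \ref{pf} applied to each weight component.
\end{proof}

Let $\delta_a$ be the derivation $\eps_a\,\partial/\partial\eps_a$ of $A$, and put
$\theta_a=w^{-1}\delta_aw$. By (iii), $\log w$ and $\theta_a$ are primitive, so they lie in
$\n_-\otimes A$. In particular $\Ad w$ preserves $\g\otimes A$ and the invariant form.
Define an operator on $\g\otimes A$ by
\[
L(\ze,\ze')=\sum_{p\ge0}\sum_{a_1,\dots,a_p}\eps_{a_1}\cdots\eps_{a_p}\,
c\Bigl(\frac{\ze}{t_{a_p}}\Bigr)\ad F_{a_p}\,c\Bigl(\frac{t_{a_p}}{t_{a_{p-1}}}\Bigr)\cdots
\ad F_{a_1}\,c\Bigl(\frac{t_{a_1}}{\ze'}\Bigr).
\]
The indices are distinct, and the term with $p=0$ is $c(\ze/\ze')$. The transposes with
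respect to the invariant form are $(\ad F_a)^*=-\ad F_a$ and $c(\ze)^*=-c(1/\ze)$. Hence
$L(\ze,\ze')^*=-L(\ze',\ze)$.

\begin{lemma}\label{chain}
We have
\[
\Ad w(\ze)^{-1}\,c(\ze/\ze')\,\Ad w(\ze')=L(\ze,\ze'),\qquad
\theta_a(\ze)=-\eps_aL(\ze,t_a)F_a .
\]
\end{lemma}
\begin{proof}
Apply the left side of the first formula to $X\in\g$ and call the result $Y(\ze)$.
Near $t_b$ we have $w=g\cdot\bigl(1-\eps_bt_bF_b/(\ze-t_b)\bigr)$ with $g^{\pm1}$ regular.
Therefore
\begin{equation}\label{loc}
Y(\ze)=\Bigl(1+\frac{\eps_bt_b\ad F_b}{\ze-t_b}\Bigr)(\text{a function regular at }t_b),
\end{equation}
and the residue of $Y\,d\ze/\ze$ at $t_b$ is $\eps_b[F_b,Y(t_b)]$. The only other pole
in $\C^*$ is $\ze'$, with residue $X$. By Lemma \ref{RH}(ii), $\ze^{-\ad x}Y(\ze)$ has
opposite finite limits at $0$ and $\infty$. Lemma \ref{pf} gives
\[
Y(\ze)=c(\ze/\ze')X+\sum_bc(\ze/t_b)\,\eps_b[F_b,Y(t_b)].
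\]
Iterating this relation we get $Y=L(\ze,\ze')X$.

The function $\theta_a$ has the form \eqref{loc} at $t_b$ for $b\ne a$. Near $t_a$ it equals
$g^{-1}\delta_ag-\eps_at_aF_a/(\ze-t_a)$, because $\delta_ag$ is divisible by $\eps_a$.
Also $\ze^{-\ad x}\theta_a$ tends to zero at $0$ and $\infty$. So the same argument applies
with $\ze'=t_a$ and $X=-\eps_aF_a$.
\end{proof}

To each variable $\xi\in\{z_1,\dots,z_n,t_1,\dots,t_m\}$ assign a weight:
$\mu_{z_i}=\La_i$ and $\mu_{t_a}=-\al(a)$. Given a set of indices $S_i$, put
$X_i=\{z_i\}\cup\{t_a\mid a\in S_i\}$.

\begin{lemma}\label{two}
Let $S\subset\{1,\dots,m\}$ and $W_{S_1,S_2}=w_{x,S_1}(z_1)v_1\otimes w_{x,S_2}(z_2)v_2$. Then
\[
r_x(z_1/z_2)\sum_{S_1\sqcup S_2=S}W_{S_1,S_2}=
\sum_{S_1\sqcup S_2=S}\ \sum_{\xi\in X_1,\ \xi'\in X_2}
(\mu_\xi,\mu_{\xi'})\,c_0(\xi/\xi')\,W_{S_1,S_2}.
\]
\end{lemma}
\begin{proof}
Keep in $r_x$ only the terms with $-\eta\le\al\le\eta$. Put $w_i=w(z_i)$ and
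$R=(\Ad w_1^{-1}\otimes\Ad w_2^{-1})\,r_x(z_1/z_2)$. The generating function of the left
sides is $(w_1\otimes w_2)R\,(v_1\otimes v_2)$. Since $\n_+v_i=0$, we may replace $R$ by its
projection $\bar R$ to $\bor_-\otimes\bor_-\otimes A$. This projection is determined by the pairings
of $R$ with $Y_1\otimes Y_2$, where $Y_i\in\bor_+$ are homogeneous of weights $\le\eta$.
By Lemma \ref{chain} such a pairing equals $(Y_1,L(z_1,z_2)Y_2)$.

Follow $Y_2$ through one term of $L$. Each $\ad F_a$ lowers the height of the weight by one.
The height is nonnegative at the start, and it is nonpositive at the end if the term
contributes. Hence exactly one of the factors $c$ acts on an element of height zero,
that is, on an element of $\h$. Cut the term at this factor and transpose the left part.
Let $P$ be the projection of $\g$ to $\h$, and put
$h_{a,i}=\eps_aP[F_a,L(t_a,z_i)Y_i]$. We obtain
\begin{align*}
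(Y_1,L(z_1,z_2)Y_2)={}&c_0(z_1/z_2)(PY_1,PY_2)+\sum_{a\ne b}c_0(t_a/t_b)(h_{a,1},h_{b,2})\\
&+\sum_ac_0(t_a/z_2)(h_{a,1},PY_2)+\sum_bc_0(z_1/t_b)(PY_1,h_{b,2}).
\end{align*}
Since $P[F_a,Y]=-(F_a,Y)\,\al(a)$, Lemma \ref{chain} gives
\[
h_{a,i}=\bigl(\eps_aL(z_i,t_a)F_a,Y_i\bigr)\,\al(a)=-(\theta_a(z_i),Y_i)\,\al(a).
\]
Consequently
\begin{align*}
\bar R={}&c_0(z_1/z_2)\,\Om_0+\sum_{a\ne b}(\al(a),\al(b))\,c_0(t_a/t_b)\,
\theta_a(z_1)\otimes\theta_b(z_2)\\
&-\sum_ac_0(t_a/z_2)\,\theta_a(z_1)\otimes\al(a)-\sum_bc_0(z_1/t_b)\,\al(b)\otimes\theta_b(z_2).
\end{align*}
Apply this to $v_1\otimes v_2$ and multiply by $w_1\otimes w_2$. The Lemma follows, because
$w\theta_a=\delta_aw$ is the sum of those terms of $w$ which contain the index $a$.
\end{proof}

\subsection{Hypergeometric Solutions}
The \emph{weight function} of a regular point $x$ is
\[
\phi_x=\sum_{\mathbf S}\phi_{x,\mathbf S}\in V[\nu],\qquad
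\phi_{x,\mathbf S}=w_{x,S_1}(z_1)v_1\otimes\dots\otimes w_{x,S_n}(z_n)v_n ,
\]
where $\mathbf S$ runs over the decompositions $\{1,\dots,m\}=S_1\sqcup\dots\sqcup S_n$.
It is the coefficient of $\eps_1\cdots\eps_m$ in $\bigotimes_iw_x(z_i)v_i$.

For $x=o$ each scalar factor in \eqref{w} is $t_{a_q}/(t_{a_q}-t_{a_{q+1}})$. Thus
$\phi_o/(t_1\cdots t_m)$ is the weight function of Schechtman and Varchenko \cite{SV}.
For general $x$, formula \eqref{w} is a trigonometric analogue of the elliptic weight
function of Felder and Varchenko \cite{FV}.

Order the variables $\xi$ in any way. For $\ka\ne0$ the \emph{master function} is
\[
\Phi(\la)=\prod_\xi\xi^{(\mu_\xi,\,\la-\frac12(\nu-\mu_\xi))/\ka}
\prod_{\xi<\xi'}(\xi-\xi')^{(\mu_\xi,\mu_{\xi'})/\ka}.
\]
We have $\ka\xi\,\partial_\xi(\Phi\psi)=\Phi\,D_\xi\psi$, where
\[
D_\xi=\ka\xi\,\partial_\xi+(\mu_\xi,\la)+\sum_{\xi'\ne\xi}(\mu_\xi,\mu_{\xi'})\,c_0(\xi/\xi').
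\]
The operators $D_\xi$ make sense also for $\ka=0$. For $\om\in P^\vee$ put
$\chi_\om=\prod_\xi\xi^{(\mu_\xi,\om)}$, a Laurent monomial in $t$. The definitions and
\eqref{c} give
\begin{equation}\label{shift}
\Phi(\la+\ka\om)=\chi_\om\,\Phi(\la),\qquad z^\om\phi_{x-\om}=\chi_\om\,\phi_x .
\end{equation}

\begin{proposition}\label{KZ}
For every regular point $x$ and $i=1,\dots,n$,
\begin{equation}\label{kz}
H_i^x\phi_x=D_{z_i}\phi_x+\sum_{\mathbf S}\sum_{a\in S_i}D_{t_a}\phi_{x,\mathbf S}.
\end{equation}
\end{proposition}
\begin{proof}
The right side is $\sum_{\mathbf S}\sum_{\xi\in X_i}D_\xi\phi_{x,\mathbf S}$. The derivatives
cancel, since $\phi_{x,\mathbf S}$ is homogeneous of degree zero in the variables of $X_i$.
The terms with $\xi,\xi'\in X_i$ cancel by \eqref{c}. The terms $(\mu_\xi,\la)$ add up to
$\la^{(i)}\phi_x$. For $j\neq i$, the terms with $\xi'\in X_j$ add up to
$r_x(z_i/z_j)^{(i,j)}\phi_x$ by Lemma \ref{two}.
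\end{proof}

Let $\mathcal U(z)\subset\C^m$ be the complement of the hyperplanes $t_a=0$, $t_a=z_i$,
$t_a=t_b$. Let $\mathcal C(z)$ be a horizontal family of compact $m$-cycles in
$\mathcal U(z)$, twisted by $\Phi$. By Proposition \ref{KZ} and the Stokes formula,
\begin{equation}\label{int}
u(z,\la)=\int_{\mathcal C(z)}\Phi(\la)\,\phi_o\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_m}{t_m}
\end{equation}
solves the KZ equations. These are the \emph{hypergeometric solutions}. By \eqref{shift}
the local system does not change when $\la$ is shifted by $\ka P^\vee$. As in \cite{MV},
we use the same cycle to define all the values $u(z,\la+\ka\om)$, $\om\in P^\vee$.

For fixed $z,\la,\ka$ and vector-valued functions of $t$, we write $\psi\equiv\psi'$ if
$\psi-\psi'=\sum_aD_{t_a}\psi^a$ with rational functions $\psi^a$ regular on $\mathcal U(z)$.
This relation is preserved by linear maps independent of $t$.

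\section{Dynamical Difference Equations}

\subsection{Operators $\B^\bt$}
Let $\bt\in Q^+$, $\bt\ne0$. Choose a basis $\{e^\iota\}$ of $\bigoplus_{k\ge1}\g_{k\bt}$ with
$e^\iota\in\g_{|\iota|\bt}$, and let $\{f^\iota\}$ be the dual basis of
$\bigoplus_{k\ge1}\g_{-k\bt}$. Put
\[
d_k=d_k(\la)=\bigl(\la-\tfrac12(\nu+k\bt),\,k\bt\bigr),
\]
and define an operator on $V[\nu]$ by
\begin{equation}\label{B}
\B^\bt(\la)=\sum_{p\ge0}\ \sum_{\iota_1,\dots,\iota_p}
\frac{f^{\iota_1}\cdots f^{\iota_p}\,e^{\iota_p}\cdots e^{\iota_1}}
{d_{|\iota_1|}\,d_{|\iota_1|+|\iota_2|}\cdots d_{|\iota_1|+\dots+|\iota_p|}}\,.
\end{equation}
A term containing some $d_k$ with $V[\nu+k\bt]=0$ vanishes and is omitted. So the sum is
finite, and the definition applies to any module in category $\mathcal O$. If no multiple of
$\bt$ is a root, then $\B^\bt=1$.

Formula \eqref{B} is obtained by solving an equation of the type introduced in
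\cite{ABRR}, applying the antipode to one tensor factor and multiplying.
The same operation appears in \cite{TV, EV, OS}.

\medskip
{\bf Example.} Let $\g$ be simple and finite dimensional. Its roots are primitive in $Q$,
so $\B^\bt=1$ unless $\bt$ is a root. For a positive root $\al$ with
$sl_2$-triple $E_\al,F_\al,\al^\vee$, formula \eqref{B} reads
\[
\B^\al(\la)=\sum_{k\ge0}\frac{F_\al^kE_\al^k}{k!}
\prod_{l=1}^k\frac1{(\la-\frac12\nu,\al^\vee)-l}\,.
\]
This is the operator $\B_V^\al(\la)$ of \cite{TV}.

\subsection{Statement of Results}
Every wall has a unique equation $(\bt,x)+j=0$ with $\bt\in Q^+$ and $[\bt,j]$ primitive in
$Q\oplus\Z$. We denote the wall by $[\bt,j]$. Its \emph{positive side} is $(\bt,x)+j>0$.
For a point $y$ of the wall set
\begin{equation}\label{G}
G^\pm_{[\bt,j]}(z,\la)=z^y\,\B^\bt\bigl(\pm(\la-\ka y)\bigr)\,z^{-y}.
\end{equation}
This depends on $y$ only through $(\bt,y)=-j$, and it is a Laurent polynomial in $z$.

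By a \emph{path} we mean a piecewise linear path in $\h_\R$, with regular endpoints, which
crosses the walls transversally and one at a time. To a crossing assign $G^+_{[\bt,j]}$ if
it starts on the positive side, and $G^-_{[\bt,j]}$ otherwise. Let $G_{\mathsf p}$ be the
product of these operators along a path $\mathsf p$, later crossings standing on the left.
For $\om\in P^\vee$ choose a path $\mathsf p$ from $o$ to $o-\om$ and put
$K_\om(z,\la)=z^\om G_{\mathsf p}(z,\la)$. The \emph{dynamical equations} are
\begin{equation}\label{dyn}
u(z,\la+\ka\om)=K_\om(z,\la)\,u(z,\la),\qquad\om\in P^\vee .
\end{equation}

\begin{thm}\label{comp}
The operator $K_\om$ does not depend on the path. The KZ equations and the dynamical
equations are compatible: for any $\ka\in\C$ and $\om,\om'\in P^\vee$ we have
$[\nabla_i(\la),\nabla_j(\la)]=0$ and
\begin{gather*}
\nabla_i(\la+\ka\om)\,K_\om(z,\la)=K_\om(z,\la)\,\nabla_i(\la),\\
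K_{\om+\om'}(z,\la)=K_\om(z,\la+\ka\om')\,K_{\om'}(z,\la)
\end{gather*}
as rational functions of $\la$.
\end{thm}

Call $\la$ \emph{admissible} for a path if, for each of its factors \eqref{G} with
$\Si\cap\Z\bt\ne\emptyset$, we have $d_k(\pm(\la-\ka y))\ne0$ whenever $k\geq1$ and $V[\nu+k\bt]\ne0$.
This condition on the denominators in \eqref{B} excludes finitely many hyperplanes.

\begin{thm}\label{hyp}
Let $\ka\in\C$ and $\om\in P^\vee$. Let $\la$ be admissible for the path defining $K_\om$. Then
\begin{equation}\label{main}
\chi_\om\,\phi_o\equiv K_\om(z,\la)\,\phi_o .
\end{equation}
In particular, for $\ka\ne0$ every hypergeometric solution \eqref{int} of the KZ equations
satisfies $u(z,\la+\ka\om)=K_\om(z,\la)\,u(z,\la)$.
\end{thm}

Theorem \ref{hyp} is proved in Section \ref{pf-hyp}, and Theorem \ref{comp} is deduced from it
in Section \ref{pf-comp}.

\begin{corollary}
For every simple finite dimensional Lie algebra, the hypergeometric solutions of the
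trigonometric KZ equations satisfy the dynamical equations of \cite{TV} at all admissible $\la$.
\end{corollary}
\begin{proof}
Let $\om=\om_k^\vee$. The equation of \cite[Section 4]{TV} is
\[
u(z,\la+\ka\om)=z^\om\,G^+_{\tilde\al^l}\cdots G^+_{\tilde\al^1}\,u(z,\la),
\]
where the factors are given by \eqref{G} and the Example. The affine roots
$\tilde\al^1,\dots,\tilde\al^l$ come from a reduced presentation of the translation by $\om$.
They are the $[\al,j]$ with $\al\in\Si_+$ and $0\le j<(\al,\om)$, listed in the order in which
the corresponding minimal gallery crosses their hyperplanes. This gallery goes from the
fundamental alcove, which contains $o$, to its translate by $-\om$.

Take a path which follows the gallery. Walls that are not root hyperplanes contribute $1$.
Root hyperplanes that are not walls have $\al\not\le\eta$, so they also contribute $1$.
Hence the operator of \cite{TV} is $K_\om$.
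\end{proof}

{\bf Remark.} For $\ka=0$ the operators $D_{t_a}$ are functions, and $D_{t_a}=0$ are the
Bethe ansatz equations of the trigonometric Gaudin model. At any solution
$t\in\mathcal U(z)$, formula \eqref{main} says that the Bethe vector satisfies
$K_\om\phi_o=\chi_\om\phi_o$.

\subsection{Proof of Theorem \ref{hyp}}\label{pf-hyp}
Let $y$ lie on the wall $[\bt,j]$ and on no other wall. Let $x_+$ and $x_-$ be regular points
close to $y$ on the positive and negative sides. Write $w_\pm$ and $\phi_\pm$ for the
corresponding functions, and put $\widetilde w_\pm(\ze)=\ze^{-y}w_\pm(\ze)\ze^y$.

Let $0<\gamma\le\eta$ or $0<-\gamma\le\eta$. Since $[\bt,j]$ is primitive, $(\gamma,y)$ is an
integer exactly when $\gamma\in\Z\bt$. For $\gamma=k\bt$ we have
\begin{equation}\label{lim}
\ze^{-(\gamma,y)}\,c_{(\gamma,x_\pm)}(\ze)=
\begin{cases}\ze/(\ze-1)&\text{if }\pm k>0,\\ 1/(\ze-1)&\text{if }\pm k<0.\end{cases}
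\end{equation}
For $\gamma\notin\Z\bt$ the left side is $\ze^s/(\ze-1)$ with $0<s<1$, so it tends to zero at
$0$ and $\infty$.

\begin{lemma}\label{T}
There is an element $T\in U\n_-\otimes A$, independent of $\ze$, such that
\[
\widetilde w_+(\ze)=T\,\widetilde w_-(\ze),\qquad \widetilde w_+(0)=T,\qquad
\widetilde w_-(\infty)=T^{-1}.
\]
It satisfies $\Delta T=T\otimes T$, and the weights of its components lie in $\Z\bt$.
\end{lemma}
\begin{proof}
By \eqref{rec} and \eqref{lim}, the functions $\widetilde w_\pm$ have finite limits at $0$ and
$\infty$. These limits have weights in $\Z\bt$, and
$\widetilde w_-(0)=\widetilde w_+(\infty)=1$. By Lemma \ref{RH}(i), $w_+w_-^{-1}$ is a Laurent
polynomial in $\ze$. So $\widetilde w_+\widetilde w_-^{-1}$ is a finite combination of real powers
of $\ze$ with finite limits at both ends. Hence it is a constant $T$. The formula for
$\Delta T$ follows from Lemma \ref{RH}(iii).
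\end{proof}

\begin{lemma}\label{cross}
We have $\phi_-\equiv G^+_{[\bt,j]}\,\phi_+$ and $\phi_+\equiv G^-_{[\bt,j]}\,\phi_-$, in each case
provided that $\la$ is admissible for the crossing.
\end{lemma}
\begin{proof}
The element $\log T$ lies in $\n_-\otimes A$ and has weights in $\Z\bt$. If no multiple of $\bt$
is a root, then $T=1$ and $\phi_+=\phi_-$, as required. So we may assume that
$\Si\cap\Z\bt\ne\emptyset$. Put $\la'=\la-\ka y$.

Add a point $z_0$ carrying the Verma module $V_0=M_0=U\n_-\,v_0$ of highest weight zero.
This changes neither $\nu$, nor $\eta$, nor the operators $D_{t_a}$, and we have
$D_{z_0}=\ka z_0\partial_{z_0}$. Let $\widehat\phi$ be the weight function of $x_+$ for the $n+1$
points, multiplied by $z_0^{-y^{(0)}}z^{-y}$. Identity \eqref{kz} for $i=0$ becomes
\begin{multline*}
\Bigl(\la'^{(0)}+\sum_{i=1}^n\sum_\al(z_0/z_i)^{-(\al,y)}c_{(\al,x_+)}(z_0/z_i)\,
\Om_\al^{(0,i)}\Bigr)\widehat\phi\\
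=\ka z_0\partial_{z_0}\widehat\phi+\sum_{\mathbf S}\sum_{a\in S_0}D_{t_a}\widehat\phi_{\mathbf S}.
\end{multline*}

Let $z_0\to0$. By \eqref{rec}, each term of $\widehat\phi_{\mathbf S}$ depends on $z_0$ through at
most one factor $z_0^s/(z_0-t_a)$ with $0\le s\le1$. So $\widehat\phi_{\mathbf S}$ converges, locally
uniformly in $t$, to a rational function regular on $\mathcal U(z)$, and
$z_0\partial_{z_0}\widehat\phi$ tends to zero. By Lemma \ref{T}, the limit $\psi$ of $\widehat\phi$ is
the coefficient of $\eps_1\cdots\eps_m$ in
\begin{equation}\label{psi}
Tv_0\otimes z^{-y}\bigl(w_+(z_1)v_1\otimes\dots\otimes w_+(z_n)v_n\bigr).
\end{equation}
Regard $M_0\otimes V$ as a product of two factors. Then \eqref{lim} gives
\begin{equation}\label{abrr}
\Bigl(\la'\otimes1-\tfrac12\Om_0-\sum_\iota f^\iota\otimes e^\iota\Bigr)\psi\equiv0 .
\end{equation}

We have $\psi=\sum_{k\ge0}\psi_k$ with $\psi_k\in M_0[-k\bt]\otimes V[\nu+k\bt]$ and
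$\psi_0=v_0\otimes z^{-y}\phi_+$. On the $k$-th summand, $\la'\otimes1-\frac12\Om_0$ acts as
$-d_k(\la')$. Thus
\[
d_k(\la')\,\psi_k\equiv-\sum_{|\iota|\le k}(f^\iota\otimes e^\iota)\,\psi_{k-|\iota|}.
\]
By admissibility this recursion can be solved, and we get
\begin{equation}\label{sol}
\psi\equiv\sum_{p\ge0}\sum_{\iota_1,\dots,\iota_p}(-1)^p\,
\frac{f^{\iota_p}\cdots f^{\iota_1}v_0\otimes e^{\iota_p}\cdots e^{\iota_1}z^{-y}\phi_+}
{d_{|\iota_1|}(\la')\cdots d_{|\iota_1|+\dots+|\iota_p|}(\la')}\,.
\end{equation}

Apply the linear map $M_0\otimes V\to V$, $Xv_0\otimes v\mapsto\mathsf S(X)v$, where
$X\in U\n_-$ and $\mathsf S$ is the antipode. The right side of \eqref{sol} goes to
$\B^\bt(\la')z^{-y}\phi_+$. Since $\Delta T=T\otimes T$, the element $\mathsf S(T)$ acts on $V$ as
$T^{-1}\otimes\dots\otimes T^{-1}$. By \eqref{psi} and Lemma \ref{T}, the left side goes to
$z^{-y}\phi_-$. This proves the first relation.

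For the second, start with $x_-$ and let $z_0\to\infty$. In \eqref{psi}, $T$ and $w_+$ are replaced
by $T^{-1}$ and $w_-$. By \eqref{lim}, both minus signs in \eqref{abrr} become plus signs. This
amounts to replacing $\la'$ by $-\la'$, and the rest of the argument is unchanged.
\end{proof}

Applying Lemma \ref{cross} at each crossing of $\mathsf p$, we get
$\phi_{o-\om}\equiv G_{\mathsf p}\phi_o$. Multiplying by $z^\om$ and using \eqref{shift}, we get
\eqref{main}. For $\ka\ne0$, multiply \eqref{main} by $\Phi(\la)$ and integrate over
$\mathcal C(z)$. The terms $\Phi D_{t_a}\psi^a=\ka t_a\partial_{t_a}(\Phi\psi^a)$ contribute zero.
Theorem \ref{hyp} is proved. \qed

\subsection{Proof of Theorem \ref{comp}}\label{pf-comp}
We first construct enough hypergeometric solutions. Let $z$ vary in a small ball on whose
closure the arguments of $z_1,\dots,z_n$ are distinct modulo $2\pi$. Let $J=(J_1,\dots,J_n)$ be a
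decomposition of $\{1,\dots,m\}$ into sequences. For $J_i=(a_1,\dots,a_p)$ put
$F_{J_i}=F_{a_1}\cdots F_{a_p}$. The vectors $F_Jv=\bigotimes_iF_{J_i}v_i$ span $V[\nu]$.

Fix a small $\varrho>0$. For $J_i=(a_1,\dots,a_p)$ put $t_{a_q}=z_i\exp(-s_{a_q})$, and let
$s_{a_q}$ run over the boundary of the $(p-q+1)\varrho$-neighborhood of the ray $[0,\infty)$.
Thus the variables of $J_i$ run over nested loops which start at $0$ and go around $z_i$, the loop
of $t_{a_p}$ being innermost. Let $\mathcal C_J\subset\mathcal U(z)$ be the product of these $m$
contours. On $\mathcal C_J$ take $\log t_a=\log z_i-s_a$, and fix continuous branches of all
$\log(\xi-\xi')$. Let $u_J$ be the integral \eqref{int} over $\mathcal C_J$.

We regard $\ell=\la/\ka$ and $\hbar=1/\ka$ as independent parameters, and put
$\sigma_k=-(\ell,\al_k)$.

\begin{lemma}\label{cyc}
Let $\hbar$ range over a disk centered at $0$, and fix finitely many operators $K_\om$ with their
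paths. If all $\operatorname{Re}\sigma_k$ exceed a suitable constant, then:
\begin{enumerate}
\item[(i)] $u_J$ is holomorphic in $z,\ell,\hbar$. For $\hbar\ne0$ it satisfies the KZ equations and
the chosen equations \eqref{dyn}.
\item[(ii)] $u_J\prod_iz_i^{-(\ell,\La_i-\al(J_i))}$ depends on $\ell$ only through
$\sigma=(\sigma_1,\dots,\sigma_r)$, and has at most polynomial growth in $\sigma$.
\item[(iii)] For $\hbar=0$ we have $u_J=\pm(2\pi\sqrt{-1})^m\,z^\ell F_Jv$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\mathcal C_J$ we have
\[
\Phi(\la)=\Phi(0)\,\prod_iz_i^{(\ell,\La_i-\al(J_i))}\prod_ae^{(\ell,\al(a))s_a}.
\]
For any two variables, $|\xi-\xi'|\ge\mathrm{const}\cdot\varrho\max(|\xi|,|\xi'|)$, and
$\arg(\xi-\xi')$ is bounded uniformly in $\varrho$. Hence for a rational function $\psi$ regular on
$\mathcal U(z)$,
\begin{equation}\label{est}
|\Phi(0)\psi|\le\mathrm{const}\cdot\varrho^{-N}\exp\Bigl(N\sum_a\operatorname{Re}s_a\Bigr),
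\end{equation}
where $N$ depends only on the disk and on the orders of the poles of $\psi$. For the functions
occurring in Proposition \ref{KZ} and in the proof of Lemma \ref{cross}, these orders are bounded
independently of $\la$ and $\ka$.

So for large $\operatorname{Re}\sigma_k$ all the integrands decay exponentially. The integrals are
holomorphic, and they do not depend on $\varrho$ by Cauchy's theorem. The derivatives
$t_a\partial_{t_a}=-\partial_{s_a}$ integrate to zero. Also $\la$ is admissible in this region. Now (i)
follows from \eqref{kz} and \eqref{main}.

For (ii) take $\varrho=\varrho_0/(1+|\sigma|)$. On the contours we then have
\[
|e^{-\sigma_ks}|\le\mathrm{const}\cdot e^{-\operatorname{Re}\sigma_k\,\max(\operatorname{Re}s,0)} .
\]
By \eqref{est}, the function in (ii) is $O((1+|\sigma|)^N)$.

For $\hbar=0$ we have $\Phi(0)=1$, and the integral is computed by residues. The only pole inside an
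innermost loop is $t_a=z_i$. By \eqref{w}, the residue of $w_o(z_i)\,dt_a/t_a$ there is
$\eps_aw_o(z_i)F_a$. This leaves the weight function of the remaining variables, with $v_i$ replaced
by $F_av_i$. Repeating this step gives (iii).
\end{proof}

Choose a set of $J$'s for which the vectors $F_Jv$ form a basis of $V[\nu]$. Let $U(z,\la)$ be
the square matrix whose columns are the corresponding $u_J$, written in this basis. By
Lemma \ref{cyc}, there is a nonempty open set of $(z,\la,\ka)$ on which $U$ is invertible and
\[
K_\om(z,\la)=U(z,\la+\ka\om)\,U(z,\la)^{-1},\qquad
\nabla_i(\la)=U\circ\ka z_i\partial_{z_i}\circ U^{-1}.
\]
We may arrange that this holds at once for finitely many paths and finitely many shifts of $\la$.
Every assertion of Theorem \ref{comp} follows on such an open set.

After division by the scalar factors $\prod_iz_i^{(\La_i,\om)}$, these assertions are identities
between rational functions of $z,\la,\ka$. So they hold identically. They can be specialized to any
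$\ka$, since no denominator vanishes identically in $\la$. Theorem \ref{comp} is proved. \qed

\begin{corollary}\label{inv}
$\B^\bt(-\la)\,\B^\bt(\la)=1$.
\end{corollary}
\begin{proof}
We may assume $\bt\le\eta$. By Theorem \ref{comp} with $\om=0$, we have $G_{\mathsf p}=1$ for every
loop at $o$. Take a loop passing near the wall $[\bt,1]$, and insert into it a crossing of that
wall and back. Comparing the two loops gives $G^-_{[\bt,1]}G^+_{[\bt,1]}=1$.
\end{proof}

\section{Application to Determinants}

\subsection{Statement of the Result}
Put $\tau_{ij}=\tr_{V[\nu]}\Om_0^{(i,j)}$ and $n_{\al,p}=\dim\g_\al\cdot\dim V[\nu+p\al]$. Define
\begin{align*}
\Xi(z,\la)={}&\prod_iz_i^{(\tr_{V[\nu]}\la^{(i)}-\frac12\sum_{j\ne i}\tau_{ij})/\ka}
\prod_{i<j}(z_i-z_j)^{\tau_{ij}/\ka}\\
&\times\prod_{\al\in\Si_+}\prod_{p\ge1}\left(
\frac{\Gamma\bigl(1-(\la-\frac12(\nu+p\al),\al)/\ka\bigr)}
{\Gamma\bigl(1-(\la+\frac12(\nu+p\al),\al)/\ka\bigr)}\right)^{n_{\al,p}}.
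\end{align*}

\begin{thm}\label{det}
The matrix $U$ of hypergeometric integrals from Section \ref{pf-comp} satisfies
\[
\det U(z,\la)=C\cdot\Xi(z,\la),
\]
where $C$ is independent of $z$ and $\la$. The factor $C$ is an entire function of $1/\ka$, and its
value at $1/\ka=0$ is $\pm(2\pi\sqrt{-1})^{m\dim V[\nu]}$.
\end{thm}

When $\dim V[\nu]=1$, this expresses a single integral of Selberg type as a product of gamma
functions, up to the factor $C$. The Theorem rests on the following Lemma.

\begin{lemma}\label{detB}
For any module $V$ in category $\mathcal O$,
\[
\det\nolimits_{V[\nu]}\B^\bt(\la)=\prod_{\al\in\Si_+\cap\Z\bt}\ \prod_{p\ge1}
\left(\frac{(\la+\frac12(\nu+p\al),\al)}{(\la-\frac12(\nu+p\al),\al)}\right)^{n_{\al,p}}.
\]
\end{lemma}

\subsection{Proof of Lemma \ref{detB}}
Both sides are multiplicative in short exact sequences, and equal $1$ if $V$ has no weights
$\ge\nu$. So it suffices to treat irreducible modules of highest weight $\La\ge\nu$. By induction
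on the height of $\La-\nu$, it suffices to treat $V=M_\La$. By continuity in $\La$, with $\La-\nu$
fixed, we may assume that $M_\La$ is irreducible and $(\nu,\bt)\notin\mathbb Q\,(\bt,\bt)$. We call
such a module generic.

Put
\[
b=(\la,\bt),\quad b_k=\tfrac12(\nu+k\bt,\bt),\quad q_k=\dim V[\nu+k\bt],\quad
N_k=\sum_{l\mid k}\dim\g_{l\bt},
\]
and write $\B(b)$ for $\B^\bt(\la)$. Then $d_k=k(b-b_k)$, and $b_k\ne-b_l$ for all $k,l$. We have to
show that $\det\B(b)=\prod_{k\geq1}\bigl((b+b_k)/(b-b_k)\bigr)^{N_kq_k}$.

The function $\B(b)$ tends to $1$ at infinity and has poles only at the points $b_k$. Its inverse is
$\B(-b)$ by Corollary \ref{inv}. Hence
\[
\det\B(b)=\prod_{k\geq1}\Bigl(\frac{b+b_k}{b-b_k}\Bigr)^{m_k}
\]
with integers $m_k\ge0$, almost all zero. We compare the coefficients of $1/b$. We have
$\B(b)=1+b^{-1}\sum_\iota f^\iota e^\iota/|\iota|+O(b^{-2})$. For $|\iota|=l$, the relation
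$[e^\iota,f^\iota]=l\bt$ and the cyclicity of the trace give
$\tr_{V[\nu]}f^\iota e^\iota=2l\sum_{p\ge1}b_{pl}\,q_{pl}$. Therefore
\[
\sum_k(N_kq_k-m_k)\,b_k=0 .
\]
If $(\bt,\bt)=0$, all $b_k$ are equal and nonzero, and the Lemma follows.

Let $(\bt,\bt)\ne0$. Then $(\nu,\bt)$ and $(\bt,\bt)$ are linearly independent over $\mathbb Q$, so
\begin{equation}\label{sums}
\sum_k(N_kq_k-m_k)=0,\qquad\sum_kk\,(N_kq_k-m_k)=0 .
\end{equation}
At $b_k$ the function $\B$ has at most a simple pole and its inverse is regular. By the Smith
normal form, $m_k$ is the rank of the residue.

Split each term of \eqref{B} containing $d_k$ at that denominator. The residue takes the form
$\sum_iX_iZY_i$, where $Z\in\operatorname{End}V[\nu+k\bt]$ and
\[
\sum_iX_i\otimes Y_i=\sum_{|\iota_1|+\dots+|\iota_p|=k}
\frac{f^{\iota_1}\cdots f^{\iota_p}\otimes e^{\iota_p}\cdots e^{\iota_1}}
{d_{|\iota_1|}\cdots d_{|\iota_1|+\dots+|\iota_{p-1}|}}\bigg|_{b=b_k}.
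\]
At $b=b_k$ we have $d_l=l(k-l)(\bt,\bt)/2$, so this tensor does not depend on $V$ or $\nu$. Let $R_k$
be its rank. Then $m_k\le R_kq_k$.

We show that $R_k=N_k$ by induction on $k$. Take a generic module with $\La=\nu+k\bt$. Then
$q_k=1$ and $Z=1/k$. Since $M_\La$ is free over $U\n_-$ and its Shapovalov form is nondegenerate,
the residue has rank exactly $R_k$. For $l>k$ we have $m_l=q_l=0$. For $l<k$ we have $m_l\le N_lq_l$
by induction. By \eqref{sums}, $\sum_l(k-l)(N_lq_l-m_l)=0$, so $m_l=N_lq_l$ for all $l<k$. The
first equation of \eqref{sums} now gives $R_k=m_k=N_k$.

Thus $m_k\le N_kq_k$ for every generic module and every $k$, and \eqref{sums} forces equality. \qed

\subsection{Proof of Theorem \ref{det}}
The operators $\Om_\al^{(i,j)}$ with $\al\ne0$ are traceless on $V[\nu]$. Taking traces in the KZ
equations shows that $C=\det U/\Xi$ does not depend on $z$.

Let $\om=\om_k^\vee$. Choose a path from $o$ to $o-\om$ which crosses only the walls separating these
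points, each once. These are the walls $[\bt,j]$ with $0\le j<(\bt,\om)$. Each pair $[\al,l]$ with
$\al\in\Si_+$, $\al\le\eta$ and $0\le l<(\al,\om)$ is a multiple of exactly one of them. By
Lemma \ref{detB},
\[
\det K_\om=\det z^\om\prod_{\al\in\Si_+}\prod_{l=0}^{(\al,\om)-1}\prod_{p\ge1}
\left(\frac{(\la+\frac12(\nu+p\al),\al)+\ka l}{(\la-\frac12(\nu+p\al),\al)+\ka l}\right)^{n_{\al,p}}.
\]
The right side equals $\Xi(z,\la+\ka\om)/\Xi(z,\la)$.

By Lemma \ref{cyc}(i),(ii), $C$ is therefore a function of $\sigma$ and $\hbar$ which is $1$-periodic in
each $\sigma_k$. By Lemma \ref{cyc}(ii) and Stirling's formula, it is holomorphic and of polynomial
growth in $\sigma$ when all $\operatorname{Re}\sigma_k$ are large. By periodicity it extends to an
entire function of $\sigma$ of polynomial growth. It is a periodic polynomial, hence a constant.

For any disk in the $\hbar$-plane we may compute $C$ at one point $\sigma$ with large real parts. So
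$C$ is entire in $\hbar$. Its value at $\hbar=0$ is given by Lemma \ref{cyc}(iii). \qed

\end{document}
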